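\documentclass[12pt]{amsart}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,enumitem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\disk}{\mathbb{D}}
\newcommand{\cir}{\mathbb{S}^1}
\newcommand{\sphere}{\overline{\mathbb{C}}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Dh}{\mathcal{D}_{\mathrm{harm}}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\II}{\mathbf{I}}
\newcommand{\GG}{\mathbf{G}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Dirichlet space as a graph]{Dirichlet space of a domain with Weil-Petersson class boundaries as a graph: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

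\begin{document}

\begin{abstract}
Let $\Sigma$ be the complement of finitely many disjoint closed Weil-Petersson class quasidisks. Radnell, Schippers and Staubach showed that a Faber operator maps a sum of Dirichlet spaces of disks isomorphically onto the Dirichlet space of $\Sigma$, and that the boundary values of this space form the graph of a bounded Grunsky operator. We give a short proof. One $\overline\partial$-equation on the sphere shows that the boundary values are a complement to the functions holomorphic in the quasidisks, and both assertions follow by linear algebra. The accompanying trace, composition and jump theorems are also proved, starting from textbook facts.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of results and preliminaries}\label{se:results}

We first fix notation and state the results of Radnell, Schippers and Staubach \cite{RSS13} that are to be proved. Earlier proofs, and the ideas we borrow, are discussed in Section \ref{se:literature}. Some consequences of the method are drawn in Section \ref{se:applications}.

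Write $\disk^+$ and $\disk^-$ for the inside and outside of the unit circle $\cir$ in the Riemann sphere $\sphere$. A quasicircle $\Gamma\subset\C$ is \emph{WP-class} if a conformal map $f$ of $\disk^+$ onto its interior has $f''/f'\in L^2(\disk^+)$. This is one of the standard equivalent definitions \cite{Cui,TT}. The two sides of $\Gamma$ are called WP-class quasidisks.

Let $n\ge0$, and put $\Delta_j=\disk^+$ for $0\le j<n$ and $\Delta_n=\disk^-$. A \emph{rigging} is a tuple $f=(f_0,\dots,f_n)$ such that
\begin{enumerate}[label=(\alph*)]
\item $f_j$ maps $\Delta_j$ conformally onto a domain $D_j\subset\sphere$, and $f_n(\infty)=\infty$;
\item the closures of the \emph{caps} $D_j$ are pairwise disjoint;
\item each $\Gamma_j=\partial D_j$ is a WP-class quasicircle.
\end{enumerate}
It determines the bounded domain $\Sigma=\sphere\setminus\bigcup_j\overline{D_j}$.

The energy of a function $u$ on a domain $\Omega\subset\sphere$ is
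\[
E_\Omega(u)=\iint_{\Omega\cap\C}\bigl(|u_z|^2+|u_{\bar z}|^2\bigr)\,dA .
\]
The harmonic functions of finite energy form a Hilbert space $\Dh(\Omega)$, with squared norm $|h(p)|^2+E_\Omega(h)$. Different points $p\in\Omega$ give equivalent norms. The Dirichlet space $\D(\Omega)$ consists of its holomorphic elements, which are required to vanish at $\infty$ if $\infty\in\Omega$. On a rectifiable Jordan curve $\Gamma$, the Besov space $\HH(\Gamma)$ is defined by the squared norm
\[
\int_\Gamma|\varphi(x)|^2\,|dx|+\int_\Gamma\int_\Gamma\frac{|\varphi(x)-\varphi(y)|^2}{|x-y|^2}\,|dx|\,|dy| .
\]
If $\partial\Omega$ consists of several curves, $\HH(\partial\Omega)$ is the direct sum of their Besov spaces.

As usual, $\D(\disk^+)$ and $\D(\disk^-)$ are identified with the closed subspaces of $\HH(\cir)$ spanned by the nonnegative and the negative Fourier modes. Thus
\[
\HH:=\HH(\cir)^{n+1}=\D^-\oplus\D^+,\qquad
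\D^+=\bigoplus_{j=0}^n\D(\Delta_j),\qquad
\D^-=\bigoplus_{j=0}^n\D(\sphere\setminus\overline{\Delta_j}),
\]
with bounded projections $\PP_\pm\colon\HH\to\D^\pm$. The question treated in \cite{RSS13} is the following.

\begin{description}
\item[Problem] Which elements of $\HH$ arise as the boundary values $(h\circ f_0,\dots,h\circ f_n)$ of a function $h\in\D(\Sigma)$?
\end{description}

As in \cite{RSS13}, boundary values are given by the Sobolev trace $T$, the continuous extension of the restriction of smooth functions. It is constructed in Theorem \ref{th:trace}. Throughout, an isomorphism is a bounded linear map with bounded inverse.

\medskip
\noindent\textbf{Analytic results.}
\begin{enumerate}
\item For a WP-class quasidisk $\Omega$, the trace $T\colon\Dh(\Omega)\to\HH(\partial\Omega)$ is an isomorphism (Corollary \ref{co:Dirichlet}).
\item Composition with a conformal map $\Omega_1\to\Omega_2$ of WP-class quasidisks is an isomorphism $\HH(\partial\Omega_2)\to\HH(\partial\Omega_1)$ (Corollary \ref{co:Dirichlet}).
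\item If a WP-class quasicircle $\Gamma$ has interior $\Omega^+$ and exterior $\Omega^-$, then $\HH(\Gamma)=T\D(\Omega^+)\oplus T\D(\Omega^-)$. The projections to $\D(\Omega^\pm)$ are bounded and are given by Cauchy integrals (Corollary \ref{co:jump}).
\end{enumerate}

We orient the boundary of a domain $\Omega$ so that $\Omega$ lies on its left, and write
\[
\PP(\Omega)\varphi(z)=\frac1{2\pi i}\int_{\partial\Omega}\frac{\varphi(\zeta)}{\zeta-z}\,d\zeta,\qquad z\in\Omega .
\]
Let $\CC_f\colon\HH(\partial\Sigma)\to\HH$ be the map $(\varphi_j)_j\mapsto(\varphi_j\circ f_j)_j$. On $\D^-$ define
\[
\II_f=\PP(\Sigma)\,\CC_f^{-1},\qquad \mathcal W_f=\CC_f\,T\,\II_f,\qquad \GG=\PP_+\mathcal W_f .
\]
The main theorem consists of the next three statements.

\medskip
\noindent\textbf{Geometric results.}
\begin{enumerate}\setcounter{enumi}{3}
\item The Faber operator $\II_f\colon\D^-\to\D(\Sigma)$ is an isomorphism (Theorem \ref{th:main}).
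\item We have $\PP_-\mathcal W_f=\mathrm{Id}$. The operator $\GG\colon\D^-\to\D^+$ is bounded, and its blocks are the classical and generalized Grunsky matrices of $f$ (Theorems \ref{th:main} and \ref{th:matrix}).
\item The space $\CC_fT\,\D(\Sigma)$ is the graph of $\GG$ (Theorem \ref{th:main}).
\end{enumerate}

\begin{remark}
Statements (5) and (6) follow the body of \cite{RSS13}. The introduction of that paper has $\PP_-$ for $\PP_+$ in (6), and calls $\GG$ an isomorphism. The latter is also a slip: for $f=(rz,z)$ with $0<r<1$, the operator $\GG$ sends $(0,z^m)$ to $(r^mz^m,0)$.
\end{remark}

\subsection{Literature}\label{se:literature}

The proof in \cite{RSS13}, whose analytic part appeared as \cite{RSS16}, draws on Poincar\'e inequalities for John domains, the Jonsson--Wallin trace theorem, elliptic theory on rough domains, David's theorem on the Cauchy integral, identities for Faber polynomials, and polynomial approximation. The same authors later treated arbitrary quasicircles \cite{RSS17}. That proof uses boundary values outside sets of capacity zero, a reflection theorem for harmonic functions, and the equality of limiting Cauchy integrals from the two sides of a curve. See Schippers and Staubach \cite{SS} for a unified account of these tools. Both proofs reduce (4) to the Faber isomorphism for one curve, a separate theorem going back to \c{C}avu\c{s} \cite{Cavus} and Shen \cite{Shen}.

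None of these results is used here. We work in the Sobolev space of the whole sphere, where the two sides of a curve automatically give the same trace, and we solve the jump problem on all the curves at once. This exhibits $\D(\Sigma)$ as a complement of $\D^+$ in $\HH$. Since $\D^-$ is another complement, the two are isomorphic and the first is a graph over the second. So the Faber isomorphism needs no analysis of its own, even for one curve.

Several ingredients are known. Sobolev extension from quasidisks is due to Gol'dshtein, Latfullin and Vodop'yanov \cite{GLV}. The comparison of arc length with a quasisymmetric parametrization in Theorem \ref{th:trace} is taken from Wei and Zinsmeister \cite{WZ24}, who proved the norm equivalence in (1) for chord-arc curves. Treating a jump as a $\overline\partial$-problem is a classical device. For one quasicircle it is carried out with the Beurling transform in \cite[Section 2]{WZ25}, which is the closest precedent for the existence half of Theorem \ref{th:splitting}; a related estimate is already in \cite{RSS13}. A jump theorem for several quasicircles was obtained through Schiffer operators in \cite{SSS}. For smooth curves, the link between graphs, complementary subspaces and the vanishing of cohomology is familiar from Segal and Wilson \cite{SW}. Finally, the chord-arc property of WP-class curves is usually derived from the theory of VMOA \cite{Pom78}. Our proof follows the same pattern, with the elementary Lebedev--Milin inequality supplying the exponential estimate.

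\section{Traces and the Dirichlet problem on WP quasidisks}

\subsection{Function spaces and quasiconformal maps}

We say that $u$ has \emph{finite energy} on $\Omega\subset\sphere$ if it is locally of Sobolev class $H^1$ and $E_\Omega(u)<\infty$. The space $H^1(\Omega)$ consists of those $u$ which are also square integrable for spherical area. Besides basic complex and functional analysis, we use the following textbook facts. For (S1) and (S2) see \cite{Leoni,Mazya} and \cite[Chapter 2]{Ahlfors}; for (Q1) and (Q2) see \cite{AIM,GR} and \cite[Chapter 5]{Pom}; for (R) see \cite[Chapter 6]{Pom}.

\begin{itemize}[leftmargin=3em]
\item[(S1)] Smooth functions are dense in $H^1(\sphere)$. On functions of mean zero, $E_{\sphere}^{1/2}$ is an equivalent norm. On a round disk or annulus, every function of finite energy is in $H^1$.

\item[(S2)] An $H^1$ function on a round disk or annulus with $\cir$ as a boundary circle has a trace in $\HH(\cir)$, and the trace operator is bounded. Two such functions on opposite sides of $\cir$ join to an $H^1$ function if and only if their traces agree. The trace $\Dh(\disk^\pm)\to\HH(\cir)$ is an isomorphism, inverted by the Poisson integral.

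\item[(Q1)] A conformal map of $\disk^\pm$ onto a quasidisk extends to a quasiconformal homeomorphism of $\sphere$. For a map of $\disk^+$ onto a bounded quasidisk the extension can be taken to fix $\infty$. A quasiconformal homeomorphism $F$ of $\C$ is quasisymmetric: for some increasing homeomorphism $\eta$ of $[0,\infty)$,
\[
|F(x)-F(a)|\le\eta\bigl(|x-a|/|y-a|\bigr)\,|F(y)-F(a)|\qquad(y\ne a).
\]
A sense-preserving quasisymmetric homeomorphism of $\cir$ extends quasiconformally to $\sphere$ (Beurling--Ahlfors).

\item[(Q2)] A $K$-quasiconformal homeomorphism $F$ of $\sphere$ preserves sets of zero area. If $u$ has finite energy on $\Omega$, then $u\circ F$ has finite energy on $F^{-1}(\Omega)$, at most $KE_\Omega(u)$. In particular, by the closed graph theorem, $u\mapsto u\circ F$ is bounded on $H^1(\sphere)$.

\item[(R)] (F. and M. Riesz) Let $f$ map $\disk^+$ conformally onto a bounded Jordan domain. The boundary is rectifiable if and only if $f'$ is in the Hardy space $\mathbb H^1$. In that case $f'\neq0$ almost everywhere on $\cir$, and $f(J)$ has length $\int_J|f'|\,|d\zeta|$ for measurable $J\subset\cir$.
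\end{itemize}

\begin{proposition}\label{pr:extension}
Let $\Omega$ be the complement in $\sphere$ of finitely many disjoint closed quasidisks $\overline{B_j}$. Let $F=(F_j)_j$ be quasiconformal homeomorphisms of $\sphere$ with $F_j(\cir)=\partial B_j$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every function of finite energy on $\Omega$ extends to an element of $H^1(\sphere)$. Consequently $C^\infty(\sphere)$ is dense in $H^1(\Omega)$, and $\Dh(\Omega)$ is boundedly included in $H^1(\Omega)$.
\item The map $u\mapsto(u\circ F_j|_{\cir})_j$ extends uniquely from $C^\infty(\sphere)$ to a bounded operator $T_F\colon H^1(\Omega)\to\bigoplus_j\HH(\cir)$, and this operator is onto.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose thin round annuli $A_j$ adjacent to $\cir$ with $F_j(A_j)\subset\Omega$. If $u$ has finite energy on $\Omega$, then $u\circ F_j\in H^1(A_j)$ by (Q2) and (S1). Let $\varphi_j$ be its trace on $\cir$, and put $T_Fu=(\varphi_j)_j$.

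(i) The set $F_j^{-1}(B_j)$ is $\disk^+$ or $\disk^-$. Define $u$ on $B_j$ by letting $u\circ F_j$ be the Poisson integral of $\varphi_j$ on that disk. By (S2), $u\circ F_j$ is of class $H^1$ across $\cir$. By (Q2), $u$ has finite energy near $\overline{B_j}$, so $u\in H^1(\sphere)$. The two consequences follow from (S1) and the closed graph theorem.

(ii) By (Q2) and (S2), $u\mapsto T_F(u|_\Omega)$ is bounded on $H^1(\sphere)$, and it is the stated map for smooth $u$. The restriction $H^1(\sphere)\to H^1(\Omega)$ is onto by (i), hence open, so $T_F$ is bounded on $H^1(\Omega)$. Uniqueness follows from density. Given $(\varphi_j)_j$, let $v_j\in H^1(\sphere)$ be the Poisson integral of $\varphi_j$ on both sides of $\cir$. Let $\rho_j$ be smooth, equal to $1$ near $\partial B_j$ and to $0$ near the other curves. Then $T_F$ sends $\sum_j\rho_j\,(v_j\circ F_j^{-1})$ to $(\varphi_j)_j$.
\end{proof}

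By uniqueness, $T_F$ depends only on the restrictions $F_j|_{\cir}$. In view of (Q1), a rigging $f$ therefore gives an operator $T_f\colon H^1(\Sigma)\to\HH$. For $u\in H^1(\sphere)$, (S2) shows that $T_fu$ can be computed from the caps as well as from $\Sigma$.

\subsection{WP quasidisks and the Besov space}

The next lemma is the only place where the WP condition is used.

\begin{lemma}\label{le:chordarc}
A WP-class quasicircle $\Gamma$ is chord-arc. That is, it is rectifiable, and any two points $x,y\in\Gamma$ are joined by an arc of $\Gamma$ of length at most $C|x-y|$.
\end{lemma}

\begin{proof}
We first recall the Lebedev--Milin inequality and its proof \cite[Chapter 5]{Duren}. Let $\psi=\sum_{l\ge1}a_lz^l\in\D(\disk^+)$. Write $e^\psi=\sum b_kz^k$ and $\exp\sum l|a_l|^2z^l=\sum c_kz^k$. Then $b_0=c_0=1$, and differentiation gives
\[
kb_k=\sum_{l=1}^k la_lb_{k-l},\qquad kc_k=\sum_{l=1}^k l^2|a_l|^2c_{k-l}.
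\]
By Cauchy--Schwarz and induction, $|b_k|^2\le c_k$. Summing over $k$ yields
\[
\|e^\psi\|_{\mathbb H^1}^2\le\|e^\psi\|_{\mathbb H^2}^2\le\exp\bigl(E_{\disk^+}(\psi)/\pi\bigr).
\]

Let $f$ map $\disk^+$ conformally onto the interior of $\Gamma$, with $f''/f'\in L^2$. Take $\psi=(\log f')\circ\mu-\log f'(p)$, where $\mu$ is an automorphism of $\disk^+$ and $p=\mu(0)$. The energy of $\psi$ is $\iint|f''/f'|^2\,dA$ for every $\mu$. The choice $\mu=\mathrm{id}$ shows that $f'\in\mathbb H^1$, so $\Gamma$ is rectifiable. For general $\mu$, a change of variable gives
\[
\frac1{2\pi}\int_{\cir}|f'(\zeta)|\,\frac{1-|p|^2}{|\zeta-p|^2}\,|d\zeta|\le M|f'(p)|,
\]
with $M$ independent of $p\in\disk^+$.

Let $J$ be the shorter arc between distinct points $a,b\in\cir$. Put $t=|a-b|$ and $p=(1-t/2)a$. On $J$ we have $|\zeta-p|\le3t/2$, so the Poisson kernel above is at least $2/(9t)$ there. Using (R), Koebe's one-quarter theorem and quasisymmetry in turn, we obtain
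\[
\operatorname{length}f(J)\le9\pi M\,t\,|f'(p)|\le72\pi M\,|f(p)-f(a)|\le72\pi M\eta(\tfrac12)\,|f(b)-f(a)|.\qedhere
\]
\end{proof}

\begin{theorem}\label{th:trace}
Let $\Omega$ be the complement of finitely many disjoint closed WP-class quasidisks. Restriction to $\partial\Omega$ extends uniquely from $C^\infty(\sphere)$ to a bounded operator $T\colon H^1(\Omega)\to\HH(\partial\Omega)$. If $f_j$ maps $\disk^+$ or $\disk^-$ conformally onto either side of the $j$th boundary curve, then $\CC_f\colon\HH(\partial\Omega)\to\bigoplus_j\HH(\cir)$ is an isomorphism, and
\begin{equation}\label{eq:CT}
\CC_f\,T=T_f .
\end{equation}
\end{theorem}

\begin{proof}
Parametrize the $j$th curve counterclockwise at constant speed by a map $\gamma_j$ on $\cir$. By Lemma \ref{le:chordarc}, $\gamma_j$ is bi-Lipschitz. The definition of the Besov norm then shows that $\CC_\gamma$ is an isomorphism.

Let $\Phi_j$ be a quasiconformal homeomorphism of $\C$ taking $\cir$ to the $j$th curve. Then $\Phi_j^{-1}\circ\gamma_j$ is a sense-preserving quasisymmetric homeomorphism of $\cir$. By (Q1) it extends quasiconformally to $\sphere$, and hence so does $\gamma_j$. Proposition \ref{pr:extension} now shows that $T=\CC_\gamma^{-1}T_\gamma$ is the required operator, and that it is onto.

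The identity $(Tu)\circ f=T_fu$ holds for smooth $u$. By (R), applied after a M\"obius transformation in the case of an exterior, the boundary maps $f_j$ and $f_j^{-1}$ preserve sets of zero length. Passing to almost everywhere convergent subsequences therefore extends the identity to all $u\in H^1(\Omega)$.

By the open mapping theorem, each $\varphi\in\HH(\partial\Omega)$ equals $Tu$ for some $u$ with $\|u\|\le C\|\varphi\|$. Hence $\varphi\circ f=T_fu$ has norm at most $C'\|\varphi\|$. Since $T_f$ is also onto, the same argument bounds composition with $f^{-1}$.
\end{proof}

\begin{corollary}\label{co:Dirichlet}
Results \textup{(1)} and \textup{(2)} hold.
\end{corollary}

\begin{proof}
Let $f\colon\disk^+\to\Omega$ be conformal. By (S2) and the conformal invariance of energy, $T_f$ is an isomorphism of $\Dh(\Omega)$ onto $\HH(\cir)$. Since $T=\CC_f^{-1}T_f$, this proves (1). A conformal map $\Omega_1\to\Omega_2$ can be written $f_2\circ f_1^{-1}$ with $f_j\colon\disk^+\to\Omega_j$ conformal. Composition with it is $\CC_{f_1}^{-1}\CC_{f_2}$, which proves (2).
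\end{proof}

\section{The jump problem in the multiply connected case}

\subsection{The jump decomposition}

We need the classical solution of the $\overline\partial$-equation on the sphere.

\begin{lemma}\label{le:dbar}
For $u\in H^1(\sphere)$ we have $\|u_z\|_{L^2(\C)}=\|u_{\bar z}\|_{L^2(\C)}$. The map $u\mapsto u_{\bar z}$ takes $H^1(\sphere)$ onto $L^2(\C)$, and its kernel consists of the constants.
\end{lemma}

\begin{proof}
For smooth $u$, the form $(|u_z|^2-|u_{\bar z}|^2)\,dz\wedge d\bar z=d(u\,d\bar u)$ has integral zero over $\sphere$. The identity follows by density. Together with (S1), it shows that the kernel is $\C$ and the range is closed. If $a\in L^2(\C)$ is orthogonal to the range, then $\bar a$ is entire by Weyl's lemma. Being square integrable, it vanishes.
\end{proof}

The following theorem is the central step.

\begin{theorem}\label{th:splitting}
Let $f$ be a rigging. Every $\varphi\in\HH$ has a unique decomposition
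\begin{equation}\label{eq:splitting}
\varphi=T_fh+q,\qquad h\in\D(\Sigma),\quad q\in\D^+,
\end{equation}
and $h$ and $q$ depend boundedly on $\varphi$.
\end{theorem}

\begin{proof}
\emph{Existence.} By Proposition \ref{pr:extension}, $\varphi=T_fu$ for some $u\in H^1(\sphere)$. By Lemma \ref{le:dbar}, there is $v\in H^1(\sphere)$ with
\[
v_{\bar z}=0\ \text{ on }\Sigma,\qquad v_{\bar z}=u_{\bar z}\ \text{ on the caps}.
\]
By Weyl's lemma, $v$ is holomorphic on $\Sigma$ and $u-v$ is holomorphic on the caps. (Near $\infty$, use the coordinate $1/z$.) Add a constant to $v$ so that $u-v$ vanishes at $\infty$. Then $h=v|_\Sigma$ and $q_j=(u-v)\circ f_j$ satisfy \eqref{eq:splitting}.

\emph{Uniqueness.} Suppose that $T_fh+q=0$. The extension $u\in H^1(\sphere)$ of $h$ constructed in Proposition \ref{pr:extension} equals $-q_j\circ f_j^{-1}$ on $D_j$. So $u$ is holomorphic off the curves $\Gamma_j$, which have zero area by (Q2). By Lemma \ref{le:dbar}, $u$ is constant. Its value at $\infty$ is $-q_n(\infty)=0$, so $h=0$ and $q=0$.

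Thus $(h,q)\mapsto T_fh+q$ is a bounded bijection of Hilbert spaces, and its inverse is bounded.
\end{proof}

\subsection{The Cauchy projections}

To recognize $h$ in \eqref{eq:splitting} as a Cauchy integral, we only need Cauchy's formula at points off the boundary.

\begin{lemma}\label{le:Cauchy}
Let $\Omega$ be as in Theorem \ref{th:trace} and let $h\in\D(\Omega)$. For $z\in\C\setminus\partial\Omega$,
\[
\frac1{2\pi i}\int_{\partial\Omega}\frac{Th(\zeta)}{\zeta-z}\,d\zeta=
\begin{cases}h(z),&z\in\Omega,\\ 0,&z\notin\overline\Omega.\end{cases}
\]
\end{lemma}

\begin{proof}
Suppose first that $\Omega$ is bounded. Since $\partial\Omega$ is rectifiable, every smooth $u$ satisfies the Cauchy--Pompeiu formula
\[
\frac1{2\pi i}\int_{\partial\Omega}\frac{Tu(\zeta)}{\zeta-z}\,d\zeta=\chi_\Omega(z)u(z)+\frac1\pi\iint_\Omega\frac{u_{\bar\zeta}(\zeta)}{\zeta-z}\,dA(\zeta).
\]
Each term is continuous as a map from $H^1(\Omega)$ to $L^1_{\mathrm{loc}}(\C\setminus\partial\Omega)$, because $T$ is bounded and $1/z$ is locally integrable. By density the formula holds almost everywhere for $u=h$. The area integral then vanishes, and the other two terms are continuous off $\partial\Omega$.

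If $\infty\in\Omega$, apply this to $\Omega\cap\{|\zeta|<R\}$ with $R$ large. The integral over $|\zeta|=R$ is zero because $h(\infty)=0$.
\end{proof}

\begin{corollary}\label{co:jump}
In \eqref{eq:splitting} we have $h=\PP(\Sigma)\,\CC_f^{-1}\varphi$. Moreover, result \textup{(3)} holds.
\end{corollary}

\begin{proof}
Put $h_j=q_j\circ f_j^{-1}\in\D(D_j)$. By \eqref{eq:CT}, the decomposition \eqref{eq:splitting} says that
\[
\CC_f^{-1}\varphi=Th+Th_j\quad\text{on }\Gamma_j .
\]
Take Cauchy integrals at a point $z\in\Sigma$. By Lemma \ref{le:Cauchy}, $Th$ contributes $h(z)$ and each $Th_j$ contributes zero. This is the first claim.

For (3), take $n=0$, $\Sigma=\Omega^+$ and $D_0=\Omega^-$. Then each $\psi\in\HH(\Gamma)$ is uniquely of the form $Th+Th_0$, with $h\in\D(\Omega^+)$ and $h_0\in\D(\Omega^-)$ depending boundedly on $\psi$. Lemma \ref{le:Cauchy} gives $h=\PP(\Omega^+)\psi$ and $h_0=\PP(\Omega^-)\psi$.
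\end{proof}

\section{Representation of $\D(\Sigma)$ as the graph of the Grunsky operator}

\subsection{The Dirichlet space isomorphism}

\begin{theorem}\label{th:main}
For every rigging $f$, the operator $\II_f\colon\D^-\to\D(\Sigma)$ is an isomorphism, with inverse $\PP_-\CC_fT$. In particular $\PP_-\mathcal W_f=\mathrm{Id}$. The operator $\GG$ is bounded, and
\[
\CC_fT\,\D(\Sigma)=\{g+\GG g:\ g\in\D^-\}.
\]
\end{theorem}

\begin{proof}
Recall that $\CC_fT=T_f$. By Corollary \ref{co:jump}, the decomposition \eqref{eq:splitting} of an element $g\in\D^-$ is
\[
g=T_f\,\II_fg+q .
\]
So $\II_f$ is bounded, and applying $\PP_-$ gives $\PP_-T_f\,\II_f=\mathrm{Id}$. Conversely, for $h\in\D(\Sigma)$ the decomposition of $\PP_-T_fh$ is
\[
\PP_-T_fh=T_fh-\PP_+T_fh ,
\]
so $\II_f\,\PP_-T_fh=h$. Hence $\II_f$ is an isomorphism. It follows that $T_f\D(\Sigma)$ is the range of the bounded operator $\mathcal W_f=T_f\,\II_f$, and $\mathcal W_fg=g+\GG g$.
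\end{proof}

\subsection{The Grunsky matrices}

It remains to compute $\GG$ on monomials. For $w\in\Delta_j$ and $\zeta\in\Delta_k$ put
\[
L_{jj}(w,\zeta)=\log\frac{f_j(w)-f_j(\zeta)}{w-\zeta},\qquad
L_{jk}(w,\zeta)=\log\bigl(f_j(w)-f_k(\zeta)\bigr)\quad(j\ne k).
\]
Expand $L_{jk}$ about the centres, $0$ or $\infty$, of the two disks. When exactly one index equals $n$, discard the term $\log w$ or $\log\zeta$. Let $-b^{jk}_{ml}$ be the coefficient of $w^{-m}\zeta^{-l}$. The numbers $b^{jk}_{ml}$ are the classical Grunsky coefficients when $j=k$, and the generalized ones otherwise; see \cite{Duren,TT}.

\begin{theorem}\label{th:matrix}
Let $g\in\D^-$ have $w^m$ in the $j$th place and zeros elsewhere, so that $m<0$ if $j<n$ and $m\ge0$ if $j=n$. If $m\ne0$, then
\[
(\GG g)_k(\zeta)=|m|\sum_l b^{jk}_{ml}\,\zeta^{-l},\qquad k=0,\dots,n .
\]
If $m=0$, then $\II_fg=1$ and $\GG g=(1,\dots,1,0)$.
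\end{theorem}

\begin{proof}
The case $m=0$ is immediate from the definitions. Otherwise let $h=\II_fg$, and put $\varepsilon=-1$ if $j<n$ and $\varepsilon=1$ if $j=n$. Let $c\subset\Delta_j$ be a counterclockwise circle $|w|=r$. Lemma \ref{le:Cauchy}, applied to $(f_j^{-1})^m$ on the ring between $\Gamma_j$ and the analytic curve $f_j(c)$, moves the contour in the definition of $h$:
\begin{equation}\label{eq:Faber}
h(z)=\frac{\varepsilon}{2\pi i}\int_c\frac{w^mf_j'(w)}{f_j(w)-z}\,dw .
\end{equation}
This formula continues $h$ holomorphically across $\partial\Sigma$, to the ring and to the other caps. For $\zeta$ between $c$ and $\cir$ we also have
\[
\zeta^m=\frac{\varepsilon}{2\pi i}\int_c\frac{w^m}{w-\zeta}\,dw .
\]
Hence, for $\zeta\in\Delta_k$ near $\cir$,
\[
h(f_k(\zeta))-\delta_{jk}\,\zeta^m=\frac{\varepsilon}{2\pi i}\int_c w^m\,\partial_wL_{jk}(w,\zeta)\,dw .
\]
The left side is continuous up to $\cir$, where it equals $(\mathcal W_fg-g)_k=(\GG g)_k$. The right side is holomorphic throughout $\Delta_k$, so it equals $(\GG g)_k$ there. Termwise integration gives $\varepsilon m\sum_lb^{jk}_{ml}\zeta^{-l}$, and $\varepsilon m=|m|$.
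\end{proof}

This completes the proof of results (1)--(6).

\section{Applications}\label{se:applications}

By the residue theorem, the function \eqref{eq:Faber} is the principal part of $(f_j^{-1})^m$ at $f_j(0)$ if $j<n$, and its polynomial part at $\infty$ if $j=n$. In other words, it is a Faber polynomial. The monomials form an orthogonal basis of $\D^-$. So Theorem \ref{th:main} gives each $h\in\D(\Sigma)$ a unique Faber series converging in norm, and hence locally uniformly. Its coefficients are the Fourier coefficients of $\PP_-T_fh$. Approximation by polynomials and rational functions is thus a consequence of the argument.

The strict Grunsky inequality, proved for several curves in \cite{RSS17}, follows as well. For an element of $\D^\pm$, let $E$ denote the sum of the energies of its components.

\begin{corollary}\label{co:area}
For $g\in\D^-$ we have $E_\Sigma(\II_fg)+E(\GG g)=E(g)$. There is a constant $\kappa<1$, depending only on $f$, such that $E(\GG g)\le\kappa E(g)$.
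\end{corollary}

\begin{proof}
Let $u$ be the extension of $h=\II_fg$ from Proposition \ref{pr:extension}. Then
\[
u(f_j(w))=g_j(1/\bar w)+(\GG g)_j(w),\qquad w\in\Delta_j .
\]
By conformal invariance, $\|u_{\bar z}\|^2=E(g)$ and $\|u_z\|^2=E_\Sigma(h)+E(\GG g)$. These are equal by Lemma \ref{le:dbar}. Next, $g$ and $\PP_-T_f(h-h(p))$ differ by constants, where $p$ is the base point of $\Sigma$. Hence $E(g)\le CE_\Sigma(h)$ for some $C>1$, and we may take $\kappa=1-1/C$.
\end{proof}

Finally, the proof shows what each hypothesis is for. The WP condition enters only through Lemma \ref{le:chordarc}, so (1)--(6) hold for all chord-arc curves. The chord-arc property serves only to express $T_f$ and $\II_f$ through functions and integrals on the curves. Proposition \ref{pr:extension} and Theorem \ref{th:splitting} do not use it. For arbitrary quasicircles, one can therefore take $T_f$ as the boundary value map and define $\II_fg$ as the term $h$ in the decomposition \eqref{eq:splitting} of $g$. Theorem \ref{th:main} and Corollary \ref{co:area} then hold with the same proofs. This gives the isomorphism and graph theorems in the generality of \cite{RSS17}, with boundary values understood as Sobolev traces.

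\end{document}
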